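\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}}
\newcommand{\bG}{{\bf G}}\newcommand{\bR}{{\bf R}}\newcommand{\bb}{{\bf b}}
\newcommand{\bX}{{\bf X}}\newcommand{\bY}{{\bf Y}}\newcommand{\bZ}{{\bf Z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\cL}{{\cal L}}\newcommand{\cR}{{\cal R}}\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}\newcommand{\cQ}{{\cal Q}}
\newcommand{\sA}{{\sf A}}\newcommand{\sa}{{\sf a}}\newcommand{\sg}{{\sf g}}
\newcommand{\cc}{{\sf c}}\newcommand{\sd}{{\sf d}}\newcommand{\se}{{\sf e}}
\newcommand{\ii}{{\rm i}}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}\newcommand{\eps}{\varepsilon}

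\begin{document}
\begin{center}
{\large\bf The heat current of an anharmonic chain out of equilibrium\\ at second order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We expand the heat current through a chain of $N$ oscillators between two Langevin baths in powers of a quartic on-site anharmonicity. The terms of order zero and one are known to be bounded in $N$. We prove that the second-order term diverges, and we find its exact asymptotics for every pinning, every friction and every pair of distinct temperatures. With harmonic pinning it grows like $N$, with a coefficient given by the Boltzmann--Peierls collision operator. Without harmonic pinning it grows like $N^{7/3}$. In both cases it opposes the harmonic current.
\end{abstract}

\section{Introduction}

This paper determines the order at which perturbation theory first detects that an anharmonic chain resists the flow of heat. We consider $N$ harmonically coupled oscillators with on-site potential $\frac12\kappa q^2+\frac14\la q^4$ and Langevin baths at the ends, and we write the expansion of the current as $J_0+\la J_1+\la^2J_2+\cdots$. The harmonic problem was solved in \cite{rll,nak}, and $J_0$ has a nonzero limit as $N\to\infty$. Lefevere and Schenkel \cite{ls1} showed that $J_1$ is bounded in $N$. They observed that Fourier's law would lead one to expect some derivative in $\la$ to diverge with $N$, and they left open how the expansion is related to the phonon theory of Peierls.

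That theory has since been worked out for this chain in \cite{ls2,als,luk}, starting from a closure assumption or a formal kinetic limit. Closure equations are analysed rigorously in \cite{bk}. For the derivation of a kinetic equation in an isolated FPUT chain see \cite{vw}, and for low-order perturbation theory of a related wave equation see \cite{gt}. With boundary baths, estimates that are quantitative in $N$ are available for perturbations whose Hessian vanishes as $N\to\infty$ \cite{men,lu}. To our knowledge, the size dependence of $J_n$ has not been established for any $n\geq2$.

Our main result is that
$$
J_2\sim-c\,(T_1-T_N)\,N\quad(\kappa>0),\qquad J_2\sim-c'\,(T_1-T_N)\,N^{7/3}\quad(\kappa=0),
$$
with explicit constants that are strictly positive however far apart the temperatures are. For $\kappa>0$ the constant is a Peierls collision integral, evaluated on the phonon distribution of the harmonic stationary state. No closure is assumed. For $\kappa=0$ the leading term comes from collisions of one of the lowest modes with three phonons of wave number of order $N^{-1/3}$. Collisions of this shape are known to govern the kinetic theory of the FPU chain \cite{per,lsp}. Here the discreteness of the lowest modes survives in the limit.

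Like those of \cite{ls1}, these are results on the coefficients of the expansion, and they do not prove Fourier's law at fixed $\la$. Nor do we address the existence of a stationary state for $\la>0$, which is assumed in \cite{ls1} and is not covered by \cite{cehr}; see \cite{hm}. We do not need it, since the coefficients describe time averages up to times $e^{c/\la}$ without any assumption.

Section 2 describes the model and states the results. Section 3 contains an exact formula for $J_2$. Sections 4 and 5 treat its two ingredients, the harmonic propagator and the resonances. The asymptotics are proved in Section 6.

\section{The chain and its heat current}

We take the model of \cite{ls1}, in units where the spring constant and Boltzmann's constant equal one. Let $\kappa\geq0$, $\gamma>0$, $T_1,T_N>0$, and put
$$
L=N+1,\quad a=2+\kappa,\quad\nu=\gamma^{-2},\quad T=\tfrac12(T_1+T_N),\quad\theta=\eta T=\tfrac12(T_1-T_N).
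$$
With $\bG_{ij}=a\delta_{ij}-\delta_{|i-j|,1}$, $\bR_\pm=e_1e_1^{\rm T}\pm e_Ne_N^{\rm T}$ and $(q^3)_i=q_i^3$, the process $x=(q,p)$ solves
$$
dq=p\,dt,\quad dp=-(\bG q+\la q^3+\gamma\bR_+p)\,dt+\sqrt{2\gamma T_1}\,e_1dw_1+\sqrt{2\gamma T_N}\,e_Ndw_N .
$$
Its generator is $\cL=\cL_0+\la\cL_1$, with $\cL_1=-q^3\cdot\partial_p$. For $\la=0$ the drift is $\bb x$ with $\bb$ a stable matrix, and there is a Gaussian stationary state $\mu_0$. We measure the current by the mean of the fluxes at the two ends,
$$
\jmath=\tfrac\gamma2(T_1-p_1^2)+\tfrac\gamma2(p_N^2-T_N).
$$
In a stationary state its expectation is the current across any bond. The operator $\cR f=\int_0^\infty(e^{t\cL_0}f-\mu_0(f))\,dt$ maps polynomials to polynomials. We set
$$
\mu_n(f)=\mu_0\bigl((\cL_1\cR)^nf\bigr),\qquad J_n=\mu_n(\jmath).
$$

\claim{Proposition 2.1.} {\sl Fix $N$, an integer $M$, a polynomial $f$ and an initial point $x$. There are $c,C>0$ such that, for $0<\la\leq c$ and $0<t\leq e^{c/\la}$,
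$$
\Bigl|\frac1t\int_0^t\bE_xf(x(s))\,ds-\sum_{n=0}^M\la^n\mu_n(f)\Bigr|\leq C(\la^{M+1}+t^{-1}).
$$
If $\mu^\la$ are stationary states each of whose moments stays bounded as $\la\downarrow0$, then $\mu^\la(f)=\sum_{n\leq M}\la^n\mu_n(f)+O(\la^{M+1})$.}

\medskip
To state the theorem, define on $\mathbb T=\mathbb R/2\pi\mathbb Z$
$$
\om(k)=\sqrt{a-2\cos k},\qquad h(k)=\frac{2\gamma\om(k)^2\sin k}{1+\gamma^2\om(k)^2}=2\sum_{n\geq1}h_n\sin nk .
$$
The $h_n$ decay exponentially, and we put $h_{-n}=-h_n$. Consider four phonons $(k_r,\om_r)$, $r=0,\dots,3$, with signed frequencies $\om_r=\pm\om(k_r)$. Write $f_r=h(k_r)/\om_r$ and
$$
K=\sum k_r,\quad\Omega=\sum\om_r,\quad\Pi=\prod\om_r,\quad A=\sum h(k_r),\quad B=-\sum_r\om_r\prod_{r'\neq r}f_{r'} .
$$
For $\kappa>0$ and signs $(+,+,-,-)$, the set $K=\Omega=0$ consists of the exchanges $\{k_0,k_1\}=\{-k_2,-k_3\}$, on which $A=0$, and of a surface $\Sigma$ described in Lemma 5.1. Let
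$$
\cI(\eta)=\int_\Sigma\frac{A(A+\eta^2B)}{\Pi^2}\,\delta(K)\delta(\Omega)\,d^4k .
$$

\claim{Theorem 2.2.} {\sl Let $\gamma,T_1,T_N>0$ be arbitrary.

\noindent{\rm(a)} If $\kappa>0$, then $0<\cI(\eta)<\infty$ for all $|\eta|\leq1$, and
\begin{equation}
\lim_{N\to\infty}\frac{J_2}N=-\frac9{256\pi^2}\,T^3\eta\,\cI(\eta).\label{maina}
\end{equation}
{\rm(b)} If $\kappa=0$, then, with ${\rm B}$ Euler's beta function,
\begin{equation}
\lim_{N\to\infty}\frac{J_2}{N^{7/3}}=-\gamma^2T^3\eta\;\frac{216\,{\rm B}(\frac13,\frac13)}{\pi^{16/3}}\sum_{l=1,3,5,\dots}l^{-7/3}\Bigl(\frac{\pi^2}4-\frac1{l^2}\Bigr).\label{mainb}
\end{equation}}

\claim{Remark.} In the bulk, $\mu_0$ has the phonon distribution $W=(T+\theta h/\om)/\om$. Let ${\cal C}$ be the collision operator of \cite[(3.17)]{als}. Symmetrizing over the four phonons shows that the right side of (\ref{maina}) equals $\frac12\int h\,{\cal C}(W)\,\frac{dk}{2\pi}$.

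\section{The expansion and a formula for the second order}

\noindent{\sl Proof of Proposition 2.1.} We use the standard iteration of the Poisson equation. The polynomial $u=\sum_{n\leq M}\la^n\cR(\cL_1\cR)^nf$ satisfies
$$
\cL u=\sum_{n\leq M}\la^n\mu_n(f)-f+\la^{M+1}(\cL_1\cR)^{M+1}f .
$$
This gives the second claim. By It\^o's formula, the first follows if each moment of $x(t)$ is bounded uniformly for $t\leq e^{c/\la}$.

The energy satisfies $\cL H^m\leq C_mH^{m-1}$, so all moments grow at most polynomially in $t$, uniformly in $\la\leq1$. Let $W$ be a small multiple of a strict quadratic Lyapunov function of $\bb$. Since $|\cL_1W|\leq C|x|^4$, we have $\cL e^W\leq C-e^W$ on $\{W\leq c_1/\la\}$ for some $c_1>0$. The exit time $\tau$ from this set therefore satisfies $\bE_x[e^{W(x(t))};\tau>t]\leq C$ and ${\bf P}_x(\tau\leq t)\leq C(1+t)e^{-c_1/\la}$. The Cauchy--Schwarz inequality on $\{\tau\leq t\}$ gives the moment bounds.\epf

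From now on constants, including those implicit in $\les$ and $\asymp$, do not depend on $N$. We recall from \cite{rll} and \cite[Section 4]{ls1} that $\mu_0$ has covariance
$$
\Phi=T\begin{pmatrix}\bG^{-1}&0\\0&1\end{pmatrix}+\theta\begin{pmatrix}\bX&\bZ\\-\bZ&\bY\end{pmatrix},
$$
where $\bX_{ij}=\phi_{i+j-1}$, $\bY=\bR_--\nu\bX$, $\bZ_{ij}=\gamma^{-1}{\rm sgn}(j-i)\phi_{|j-i|}$, and $\phi_n=\sinh((N-n)\alpha)/\sinh N\alpha$ with $2\cosh\alpha=a+\nu$. The Lyapunov equation for $\Phi$ reads
\begin{equation}
\bY=\bG\bX-\gamma\bR_+\bZ,\qquad[\bZ,\bG]-\gamma\{\bR_+,\bY\}=-2\gamma\bR_- .\label{lyap}
\end{equation}
Let $[i]=\min(|i|,|L-i|)$. A {\sl boundary matrix} is one whose entries are $O(e^{-c([i]+[j])})$. The formulas above show that $\bX$, $\bY$, $\bZ\bG\bX-\bY\bZ$ and $\bZ\bG-(h_{j-i})_{ij}$ are boundary matrices.

The same matrices solve the Poisson equation for the current. Indeed, by (\ref{lyap}), $u=-\frac14(p\cdot\bY p+\bG q\cdot\bX\bG q+2p\cdot\bZ\bG q)$ satisfies $\cL_0u=-\jmath+{\rm const}$. Hence
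$$
\cL_1\cR\jmath=\tfrac12F,\qquad F=\sum_iq_i^3\ell_i,\qquad\ell=\bZ\bG q+\bY p .
$$
Put $g_i=\mu_0(q_i^2)$ and $m_i=\mu_0(q_i\ell_i)=\theta(\bZ\bG\bX-\bY\bZ)_{ii}$. Since $g_i\les[i]$, we recover the bound of \cite{ls1}: $J_1=\frac32\sum g_im_i=O(1)$.

For the next order we introduce the response and the correlation vectors
$$
U_j(t)=e^{t\bb}(0,e_j),\qquad\Phi_j(t)=e^{t\bb}\Phi(e_j,0)=T\Phi^e_j(t)+\theta\Phi^o_j(t).
$$
Note that $U_j=-\dot\Phi^e_j$. Let $Q(\cdot,\cdot)$ be the symmetric bilinear form with $Q(x,x)=\sum_i(g_iq_i\ell_i+m_iq_i^2)$, and let
$$
\cF(x_0,x_1,x_2,x_3)=\sum_i\sum_r\ell_i(x_r)\prod_{r'\neq r}q_i(x_{r'}).
$$
In terms of the stationary harmonic process,
$J_2=-\frac12\int_0^\infty\sum_j\bE[q_j(0)^3\,\nabla F(x(t))\cdot U_j(t)]\,dt$.
Writing $q_j^3={:}q_j^3{:}+3g_jq_j$ and applying Wick's theorem, we get
\begin{equation}
\begin{gathered}
J_2=-3S_4-\tfrac92S_2,\\
S_4=\int_0^\infty\sum_j\cF(U_j,\Phi_j,\Phi_j,\Phi_j)\,dt,\qquad S_2=\int_0^\infty\sum_j2g_jQ(U_j,\Phi_j)\,dt .
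\end{gathered}\label{wick}
\end{equation}
The reflection $i\mapsto L-i$ changes the signs of $\bX,\bY,\bZ$, and so of $F$. Thus $J_2$ is odd in $\theta$, and
\begin{equation}
J_2=T^2\theta J'+\theta^3J'',\label{cubic}
\end{equation}
with $J'$ and $J''$ independent of the temperatures.

\section{The harmonic chain in frequency space}

For real $\om$ and a parity $\sigma=\pm$, let
$$
\psi^\sigma=\sqrt\gamma\,(\bG-\om^2-\ii\gamma\om\bR_+)^{-1}(e_1+\sigma e_N),\qquad\Psi^\sigma=(\psi^\sigma,-\ii\om\psi^\sigma).
$$
Solving the linear equations by Fourier transform gives, for $t\geq0$,
\begin{equation}
\Phi^e_j(t)=\sum_\sigma\int e^{-\ii\om t}\,\Psi^\sigma\,\overline{\psi_j^{\sigma}}\,\frac{d\om}{2\pi},\qquad
\Phi^o_j(t)=\sum_\sigma\int e^{-\ii\om t}\,\Psi^\sigma\,\overline{\psi_j^{-\sigma}}\,\frac{d\om}{2\pi}.\label{spec}
\end{equation}
Let $\chi\neq0$ be a real solution of $\chi_{i+1}+\chi_{i-1}=(a-\om^2)\chi_i$ with $\chi_{L-i}=\sigma\chi_i$. Then
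\begin{equation}
\psi^\sigma=\sA^\sigma\chi,\qquad\sA^\sigma=\frac{\sqrt\gamma}{\chi_0-\ii\gamma\om\chi_1}.\label{psi}
\end{equation}
This defines $\psi_i^\sigma$ for all $i\in\mathbb Z$, and shows that $|\psi_0^\sigma|+|\om\psi_1^\sigma|\les1$. For $|\om|=\om(k)$ with $0<k<\pi$, we take $\chi_i=\cos k(i-\frac L2)$ if $\sigma=+$, and $\chi_i=\sin k(i-\frac L2)$ if $\sigma=-$.

For $1\leq n\leq N$, the {\sl cell} $I_n$ is the set of $\om(k)$ with $|k-\pi n/L|\leq\pi/2L$, and $\hat\om_n=\om(\pi n/L)$. We put $I_{-n}=-I_n$ and $\hat\om_{-n}=-\hat\om_n$. Frequencies outside the cells are {\sl exceptional}. Define
$$
\sa=\max_\sigma|\sA^\sigma|,\quad\sg=1+|\om|\sa\quad\hbox{on the cells},\qquad\sa=\sg=(1+|\om|)^{-1}\quad\hbox{elsewhere},
$$
and let $P_\Gamma(x)=\pi^{-1}\Gamma/(\Gamma^2+x^2)$.

\claim{Lemma 4.1.} {\sl {\rm(a)} On $I_n$ one has $|\sA^\sigma|\les1$ for $\sigma=(-1)^n$, and for both parities
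\begin{equation}
\om^2|\sA^\sigma|^2\les N^{-1}P_{\Gamma_n}(\om-\hat\om_n),\qquad\Gamma_n=N^{-1}\sin^2(\pi n/L).\label{lor}
\end{equation}
{\rm(b)} The integral of $(1+\om^2)\|\psi^\sigma\|_{\ell^1}^2$ over the exceptional frequencies is $O(\log N)$. For $\kappa=0$ the window $|\om|\leq\om(\pi/2L)$ must be omitted, and there $|\psi^\sigma_{i+1}-\psi^\sigma_i|\les1/N$.

\noindent{\rm(c)} Within the chain, $(1+|\om|)|\psi_i^\sigma|\les\min(\sa,[i]\sg)$ and $|\psi^\sigma_{i+1}-\psi^\sigma_i|\les\sg$. Moreover
\begin{equation}
\|\sg^2\|_1\les1,\qquad\|\sg^2*\sg^2\|_\infty\les N,\qquad\|\sg^2*\sg^2*\sg^2\|_\infty\les\log^2N.\label{conv}
\end{equation}
If $\kappa>0$, then $\sa\les\sg$. If $\kappa=0$, then $\int\sa^2\les N$ and $\int\sa^{3/2}\les\log N$.

\noindent{\rm(d)} $\|e^{t\bb}\|\leq N^Ce^{-t/N^C}$.}

\pf On a cell, $\chi_1=\chi_0\cos k\pm(1-\chi_0^2)^{1/2}\sin k$, so $|\sA^\sigma|^{-2}\asymp\chi_0^2+\om^2\sin^2k$. If $\sigma=(-1)^n$, then $\chi_0^2\geq\frac12$. Otherwise $|\chi_0|\asymp|Lk-\pi|n||$. Since $\om'(k)=\sin k/\om(k)$, this gives (a).

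For exceptional $\om$, define $\beta\geq0$ by $2\cosh\beta=\max(2,|a-\om^2|)$. Up to a factor $(-1)^i$, $\chi_i$ is either a hyperbolic sine or cosine of $\beta(i-\frac L2)$, or a sine or cosine of an angle of size at most $\pi/4$. So $|\psi_i^\sigma|\les|\chi_i/\chi_0|\les e^{-\beta[i]}$, and in the second case $\chi/\chi_0$, without the factor $(-1)^i$, has increments $O(1/N)$. Now (b) follows, because $\beta^2$ is comparable to the distance to a nearby band edge, and $e^{-\beta}\les\om^{-2}$ at infinity.

The pointwise bounds in (c) follow from this and from (\ref{psi}). By (\ref{lor}), $\int_{I_n}\sg^2\les1/N$ and $\sg\les1/|\sin(\pi n/L)|$ on $I_n$. Hence $\int\sg^3\les\log N$ and $\int\sg^4\les N$, and Young's inequality gives (\ref{conv}). For $\kappa=0$, (\ref{lor}) gives $\int_{I_n}\sa^2\les N/n^2$ and $\int_{I_n}\sa^{3/2}\les1/|n|$.

Finally, by Plancherel's theorem, $\Phi_j^e$ and $U_j$ have $L^2(dt)$ norms at most $N^C$. Their initial values are $(\bG^{-1}e_j,0)$ and $(0,e_j)$, so $\int_0^\infty\|e^{t\bb}\|^2dt\leq N^C$. As $e^{t\bb}$ is a contraction in the energy norm, (d) follows.\epf

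By (d), inserting a factor $e^{-\eps t}$ in the time integrals below, with $\eps=N^{-C}$ and $C$ large, changes them by $O(1)$. The resulting kernel obeys
\begin{equation}
\int\frac{|\varphi(\Omega)|}{|\eps+\ii\Omega|}\,d\Omega\les\|\varphi\|_\infty\log N+\|\varphi\|_1 .\label{hilb}
\end{equation}

\section{The collision integral}

In this section $\kappa>0$ and $b=\sqrt{a^2-4}$. Since $\om(k+k')<\om(k)+\om(k')$, the equations $K=\Omega=0$ require two positive and two negative frequencies. Take the signs $(+,+,-,-)$ and parametrize $K=0$ by
$$
k_{0,1}=w\pm x,\qquad k_{2,3}=-w\pm y,\qquad w\in[0,\pi),\quad x,y\in\mathbb T .
$$
Then $\delta(K)d^4k=2\,dw\,dx\,dy$. Put
$$
u=\cos w,\quad\cc=\cos x,\quad\cc'=\cos y,\quad\sd=\cc-\cc',\quad\se=\cc+\cc',\quad s=\sqrt{b^2+\sd^2},\quad\xi=a+s .
$$
The exchanges are given by $\sd=0$. The existence of a further branch is known \cite{ls2,als,luk}. We need it in the following form.

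\claim{Lemma 5.1.} {\sl On $K=0$ one has $\Omega=\sd\Lambda/\sum|\om_r|$, where $\Lambda(u,\cc,\cc')$ is analytic and $\partial_u\Lambda\leq-4$. The zero set $\Sigma$ of $\Lambda$ is the graph $u=\se/\xi$. On $\Sigma$,
\begin{equation}
\om_0\om_1=s+u\sd,\qquad\om_2\om_3=s-u\sd,\qquad E^2:=(\om_0+\om_1)^2=2\xi\sin^2w,\label{onS}
\end{equation}
and $|\partial_w\Omega|=\sqrt{2\xi}\,s|\sd|\sin^2w/\Pi$.}

\pf We have $(\om_0+\om_1)^2=2a-4u\cc+2\sqrt{\cQ}$, where $\cQ=(2\cc-au)^2+b^2(1-u^2)$. The same formula with $\cc'$ and $\cQ'$ gives $(\om_2+\om_3)^2$. Let $\Lambda$ be the divided difference in $\cc$,
$$
\Lambda=-4u+\frac{8(\se-au)}{\sqrt{\cQ}+\sqrt{\cQ'}} .
$$
Since $\partial_u\partial_\cc(\om_0+\om_1)^2=-4-4b^2(a-2u\cc)\cQ^{-3/2}$, we have $\partial_u\Lambda\leq-4$. At $u=\se/\xi$ one finds $\cQ=(s+u\sd)^2$ and $\cQ'=(s-u\sd)^2$. This gives $\Lambda=0$ and (\ref{onS}). At the same point $\partial_u(\sqrt\cQ+\sqrt{\cQ'})=-2ub^2\xi/\Pi$, so $\partial_u\Lambda=-4s\xi\sin^2w/\Pi$. The last formula follows.\epf

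Near equilibrium the sign of $\cI$ is evident. In general the integrand need not be positive, and we compare its positive and negative parts.

\claim{Lemma 5.2.} {\sl One has $0<\cI(\eta)<\infty$ for $|\eta|\leq1$.}

\pf On $\Sigma$ put $X=\sd^2\sin^2w$ and $Y=2\se^2/\xi$, so that $\Pi=b^2+X\leq s^2\leq a^2$. Put also $a'=a+\nu$ and $\Delta=\nu^2+2a\nu+\Pi$. By (\ref{onS}),
$$
\cM:=\prod(\nu+\om_r^2)=(\Delta-\nu Y)^2+4\nu XY .
$$
For the first pair of phonons, $\sin k_0+\sin k_1=2\cc\sin w$, $\sin k_0\sin k_1=\cc^2-u^2$, and
\begin{align*}
(\nu+\om_0^2)\sin k_1+(\nu+\om_1^2)\sin k_0&=2(a'\cc-2u)\sin w,\\
(\nu+\om_0^2)(\nu+\om_1^2)&=4(\cc^2-u^2)-4u(a'\cc-2u)+a'^2-4 .
\end{align*}
For the second pair, replace $(\cc,w)$ by $(\cc',-w)$. These identities give
$$
(A,B)=\frac{4\sd\sin w}{\gamma\cM}\,(\cA,\cB),\qquad\cA=\cM-\nu a'(a'^2-4)+\nu\Upsilon,\qquad\cB=\nu\Pi\Upsilon,
$$
where $\Upsilon=4a'(\cc\cc'+u^2)-8u\se=(a\nu+b^2)Y-a'X$. Expanding,
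\begin{equation}
\cA=\cA_0-\nu Y(2\nu^2+3a\nu+\Pi-3X)+\nu^2Y^2,\qquad\cA_0=\Delta(a\nu+\Pi).\label{cA}
\end{equation}
By Lemma 5.1,
\begin{equation}
\cI(\eta)=16\sqrt2\,\nu\int_{\mathbb T^2}\frac{|\sd|}{s\sqrt\xi}\,\frac{\cA(\cA+\eta^2\cB)}{\Pi\cM^2}\,dx\,dy .\label{Iexp}
\end{equation}
This is finite, affine in $\eta^2$, and positive at $\eta=0$. It remains to show that the integral is positive at $\eta=1$.

\step{Location of the negative part.} We have
$$
a(\cA_0-4\nu a'\Pi)=a'(a\nu-\Pi)^2+\nu(a\nu+\Pi)(a^2-\Pi)\geq0 .
$$
Together with (\ref{cA}) this gives
\begin{equation}
\cA\geq\cA_0(1-2Y/a),\qquad\cA+\cB\geq\cA_0(1-2Y/a-\sd^2/4).\label{low}
\end{equation}
Here $2Y/a=4\se^2/a\xi\leq2\se^2/(2+|\sd|)$ and $|\se|\leq2-|\sd|$. So both right sides are nonnegative if $|\sd|\geq1$.

Suppose next that $|\sd|\leq1$ and $\cB\leq0$. Then $X\leq1$ and $0\leq\nu Y\leq a'X/a$, and
$$
\cA+\cB\geq\cA_0-\nu a'\Pi X-\nu Y(2\nu^2+3a\nu+\Pi-3X).
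$$
The right side is affine in $\nu Y$ and is nonnegative at $\nu Y=0$. At $\nu Y=a'X/a$ it equals
\begin{multline*}
(a-2X/a)\nu^3+(2a^2+\Pi-\Pi X-5X)\nu^2\\
+\bigl(b^2(3a-aX-X/a)-aX^2+2X^2/a\bigr)\nu+b^2\Pi+3X^2,
\end{multline*}
which is at least $\frac12a^2\nu^2-aX\nu+3X^2\geq0$. Thus $\cA\geq\cA+\cB\geq0$ in this case.

The integrand can therefore be negative only where $|\sd|<1$ and $\cA<0<\cB$. By (\ref{low}) this requires $4\se^2>a\xi$. Hence $|\se|>1$ and $a(a+b)<16$. The last condition implies $b<2.3$, which we may now assume.

\step{Size of the negative part.} Let $\alpha_0=(a\nu+b^2)/(\nu^2+2a\nu+b^2)$ and $t=2-|\se|\geq|\sd|$. By (\ref{onS}), $E^2\geq4s$, so $m:=2a-Y=E^2-2s\geq2s$. Using $\Delta-\nu Y\geq\nu(m+2\sqrt\Pi)$, and then monotonicity in $\sqrt\Pi\leq s\leq m/2$, we find
$$
\frac{\cB}{\cM\sqrt\Pi}\leq\frac{\alpha_0\sqrt\Pi\,\nu Y\Delta}{(\Delta-\nu Y)^2}
\leq\frac{\alpha_0\sqrt\Pi\,Y}{m+2\sqrt\Pi}\Bigl(1+\frac Y{m+2\sqrt\Pi}\Bigr)
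\leq\frac{4\alpha_0s\se^2}{E^4}\leq\frac{\alpha_0s}{(s+t)^2}.
$$
For the last step, note that $E^2/2|\se|=\xi/|\se|-|\se|/\xi$. At $t=0$ this equals $s-\sd^2/2\xi\geq s-\sd^2/4$, and its derivative in $t$ is at least $1+t/2$.

Counting multiplicities, $dx\,dy=2\,d\sd\,d\se/|\sin x\sin y|$. In the region considered,
$$
16\sin^2x\sin^2y=(t^2-\sd^2)\bigl((2+|\se|)^2-\sd^2\bigr)\geq8(t^2-\sd^2).
$$
Now use $\cA(\cA+\cB)\geq-\cB^2/4$, the inequality $(s+t)^4\geq\frac{256}{27}s^3t$, and $\int_{|\sd|}^\infty t^{-1}(t^2-\sd^2)^{-1/2}dt=\pi/2|\sd|$. The negative part of the integral in (\ref{Iexp}) is then at most
\begin{equation}
\frac{27\sqrt2\,\pi}{512}\,\alpha_0^2\int_{-1}^1\frac{d\sd}{s^2\sqrt\xi}\leq\frac{\alpha_0^2}4\int_{-1}^1\frac{d\sd}{s^2\sqrt\xi}.\label{neg}
\end{equation}

\step{Size of the positive part.} Restrict to $|\sd|\leq1$ and $\se^2\leq\frac34$. We have $2Y/a\leq\se^2$, $\cA_0\geq\alpha_0\Delta^2$, $\cM\leq\Delta^2+2\nu XY\leq\Delta^2(1+\se^2/8)$, and $|\sin x\sin y|\leq1-(\se^2+\sd^2)/4$. With (\ref{low}) this yields
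$$
\frac{\cA(\cA+\cB)}{\cM^2|\sin x\sin y|}\geq\alpha_0^2\,\frac{(1-\se^2)(1-\frac43\se^2)}{(1+\frac18\se^2)^2(1-\frac13\se^2)}\geq\alpha_0^2(1-\se^2)(1-\tfrac43\se^2).
$$
The integral of the last polynomial is $17\sqrt3/30>0.98$. So the positive part is at least
\begin{equation}
1.96\,\alpha_0^2\int_{-1}^1\frac{|\sd|\,d\sd}{s^3\sqrt\xi}.\label{pos}
\end{equation}
Without the factors $\sqrt\xi$, the ratio of the integrals in (\ref{pos}) and (\ref{neg}) is $(1-\cos\varphi)/\varphi$ with $\varphi=\arctan(1/b)>0.41$. This exceeds $\frac15$. On $|\sd|\leq1$, $\xi$ varies by a factor at most $\frac32$. Since $1.96\cdot\frac15\cdot\sqrt{2/3}>\frac14$, the lemma is proved.\epf

We shall apply stationary phase on the level sets of $\Omega$ in $\mathbb T^4$. For any choice of signs, let
$$
\Xi=\prod_r\sin^2k_r\cdot\sum_r(\om_r')^2\prod_{r'\neq r}\om_{r'}'' .
$$
Where $|\Xi|\geq\rho$, these level sets have Gaussian curvature of modulus $\gtrsim\rho$, and $\sin^2k_r\gtrsim\rho$ for all $r$. The next lemma disposes of the complement. We write $D(K)=\min(N,{\rm dist}(K,2\pi\mathbb Z)^{-1})$.

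\claim{Lemma 5.3.} {\sl There is $c>0$ such that, for every choice of signs and $0<\rho<1$,
$$
\int_{|\Xi|\leq\rho}\frac{1+|A|D(K)}{|\Omega|+N^{-2}}\,d^4k\les\rho^c\log^2N .
$$}

\pf We use the following standard fact. For a compact analytic family of analytic functions, none identically zero, the sublevel sets at height $\rho$ within a compact set have measure $O(\rho^c)$, uniformly.

Since $2\cos k=a-\om^2$, $\om'=\sin k/\om$ and $\om''=(b^2-\om^4)/4\om^3$, $\Xi$ is a rational function of the $\om_r$. Its second factor is nonzero wherever exactly one $\om_r^2$ equals $b$. So $\Xi$ does not vanish identically on any torus $K={\rm const}$, nor on any hyperplane $\Omega={\rm const}$ of frequency space.

The same holds on the connected surface $\Sigma$. Indeed, for $x=0$ and $0<y\leq\pi$, (\ref{onS}) gives $\om_0=\om_1=\sqrt{s+u\sd}>\sqrt b$, and the other two frequencies have moduli $\om_0\pm\sqrt{2u\sd}$. The smaller one is below $\sqrt b$ for small $y$ and above it at $y=\pi$, so it equals $\sqrt b$ somewhere. The first factor of $\Xi$ equals $1$ at $y=\pi$.

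It follows that
\begin{equation}
\int_{|\Xi|\leq\rho}\Bigl(D(K)+\frac1{|\Omega|+N^{-2}}\Bigr)d^4k\les\rho^c\log N .\label{sub}
\end{equation}
For the second term, pass to the variables $\om_r$ and use H\"older's inequality on each hyperplane. The Jacobian $\prod|\om_r'|^{-1}$ is bounded in $L^{5/4}$ of the hyperplane by Young's inequality, because $\int|\om'|^{-5/3}d\om<\infty$.

Unless the signs are two and two, $K$ and $\Omega$ are not small together, and (\ref{sub}) suffices. For the signs $(+,+,-,-)$, extend our coordinates by $k_{2,3}=K/2-w\pm y$, $|K|\leq\pi$. The function $h(w+x)+h(w-x)$ is smooth and even in $x$, hence Lipschitz in $\cc$. So $|A|\les|\sd|+|K|$.

Let $\tau$ be small. Where $|\Lambda|\geq\tau$ or $|K|\geq\tau|\sd|$, we have $|A|\les\tau^{-1}(|\Omega|+|K|)$, and (\ref{sub}) bounds the contribution by $C\tau^{-1}\rho^c\log N$. Elsewhere $w$ is within $O(\tau)$ of its value on $\Sigma$, and $|\partial_w\Omega|\gtrsim|\sd|\gtrsim|A|$ on that interval. The integrals over $w$ and $K$ of the term containing $A$ then give $O(\log^2N)$. Moreover $(x,y)$ is confined to the set where $|\Xi|\les\rho+\tau$ on $\Sigma$, which has measure $O((\rho+\tau)^c)$. Take for $\tau$ a small power of $\rho$.\epf

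\section{The second-order correction}

\subsection{The chain with harmonic pinning}

We prove Theorem 2.2(a). In view of Lemma 5.2, only (\ref{maina}) remains.

\step{Step 1. The term $S_2$ is bounded.} We have $g_j=\bar g+O(e^{-c[j]})$ for a constant $\bar g$, and $\sum_{ij}h_{j-i}q_iq_j=0$. So the blocks of $Q$ are boundary matrices. Differentiating the Lyapunov equation in $\kappa$ gives
$$
\int_0^\infty\sum_j(U_j\Phi_j^{\rm T}+\Phi_jU_j^{\rm T})\,dt=-\partial_\kappa\Phi ,
$$
which has bounded entries. Hence $\bar g$ contributes $O(1)$ to $S_2$. In the band $\psi_0$ and $\psi_1$ are bounded, so the recurrence gives $|\psi_i|\les[i]$. By (\ref{spec}), the entries of $U_j$ and $\Phi_j$ at site $i$ have $L^2(dt)$ norm $O([i][j])$. Hence $g_j-\bar g$ also contributes $O(1)$.

\step{Step 2. Exceptional frequencies.} Insert $e^{-\eps t}$ and (\ref{spec}) in $S_4$. Up to $O(1)$, it becomes a linear combination, with bounded coefficients, of the integrals
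\begin{equation}
\int\frac{d^4\om}{(2\pi)^4}\,\frac{\ii\om_0}{\eps+\ii\Omega}\;\cF\bigl(\Psi^{\sigma_0}(\om_0),\dots,\Psi^{\sigma_3}(\om_3)\bigr)\sum_j\prod_r\overline{\psi_j^{\sigma_r'}(\om_r)} .\label{four}
\end{equation}
By reflection, such a term vanishes unless $\prod\sigma_r=-1$ and $\prod\sigma'_r=1$. So $\sigma_r'\neq\sigma_r$ for some $r$, say $r=1$.

If one frequency is exceptional, estimate the sums over $i$ and $j$ by taking that factor in $\ell^1$ and the others in $\ell^\infty$. By Lemma 4.1(b), (\ref{conv}) and (\ref{hilb}), the contribution is $O(\log^4N)$.

\step{Step 3. The region where $\Xi$ is small.} Let all frequencies lie in cells. Let $\zeta$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\rho$ be a small negative power of $N$, and insert $\zeta(\Xi/\rho)$ in (\ref{four}).

We have $\ell_i(\Psi^\sigma)=\sum_{n\in\mathbb Z}h_n\psi^\sigma_{i+n}+O(|\sA^\sigma|e^{-c[i]})$, and the convolution multiplies $e^{\ii ki}$ by $\ii h(k)$. Expand each $\chi$ in plane waves and sum over $i$. Bound the sum over $j$ trivially, and apply $|\sA^+\sA^-|\les\sa$ for $r=1$. The integrand is then at most a constant times
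$$
N\,\frac{\sa(\om_0)^2\sa(\om_1)\sa(\om_2)^2\sa(\om_3)^2}{|\eps+\ii\Omega|}\sum_{\pm k_r}\bigl(1+|A|D(K)\bigr).
$$

Consider a product of four cells, and let $v\gtrsim1/N$ be the largest $|\sin k_r|$ on it. There, $1+|A|D(K)$ varies by a bounded factor, and $\Omega$ varies by $O(v/N)$. By (\ref{lor}), each cell satisfies
$$
\int\sa^2\,d\om\les N^{-1},\qquad\int\sa\,d\om\les vN^{-1}\log N,\qquad\sa\les1/|\sin k| .
$$
If $|\Omega|\geq Cv/N$, the fraction above therefore has integral $O(N^{-4}|\Omega|^{-1}\log N)$. Otherwise, take the supremum of $\sa$ in the variable with the largest $|\sin k_r|$, and integrate $|\eps+\ii\Omega|^{-1}$ in that variable. This gives $O(N^{-3}v^{-1}\log^2N)$. In both cases the result is $\les\log^2N\int(|\Omega|+N^{-2})^{-1}d^4k$, the integral being over the product of cells. By Lemma 5.3 the region contributes $O(N\rho^c\log^4N)=o(N)$.

\step{Step 4. Reflected waves.} Now insert $1-\zeta(\Xi/\rho)$. For $\om=\om(k)$, $0<k<\pi$ and $z=e^{\ii k}$, formula (\ref{psi}) reads
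$$
\psi_i^\sigma=\frac{\sqrt\gamma\,(z^i+\sigma z^{L-i})}{(1-\ii\gamma\om z)(1+\sigma\beta z^L)},\qquad\beta=\frac{1-\ii\gamma\om\bar z}{1-\ii\gamma\om z},\qquad1-|\beta|^2=\frac{4\gamma\om\sin k}{|1-\ii\gamma\om z|^2}\gtrsim\rho .
$$
Negative frequencies are obtained by conjugation. Expand in powers of $\beta$ and $\bar\beta$. Then $\sum_\sigma\psi_i^\sigma\overline{\psi_j^{\pm\sigma}}$ is a series in the $z^{\pm n}$, with $n=i-j+2mL$ or $n=i+j+2mL$, $m\in\mathbb Z$. Its coefficients do not depend on $i,j,N$, and their $C^l$ norms have sum $O(\rho^{-C_l})$ for each $l$.

We call the terms with $n=i-j$ {\sl direct}. Summing geometric series in $\pm|\beta|^2$, we find that the direct part of $q_i(\Phi_j(t))$ is
\begin{equation}
T\sum_{\om=\pm\om(k)}\int_{\mathbb T}\frac{1+\eta h(k)/\om}{2\om^2}\,e^{\ii k(i-j)-\ii\om t}\,\frac{dk}{2\pi}.\label{direct}
\end{equation}
All other terms have $|n|\geq[i]+[j]$, and every term has $|n|\geq|i-j|$.

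For fixed $i,j$ we are left with integrals $\int\varphi(k)e^{\ii{\bf n}\cdot k}(\eps+\ii\Omega)^{-1}d^4k$, with $\varphi$ supported in $|\Xi|\geq\rho$. A smooth compactly supported measure on a hypersurface of $\mathbb R^4$ with nonzero Gaussian curvature has Fourier transform $O(|{\bf n}|^{-3/2})$ \cite[Chapter VIII]{st}. The constant in this stationary phase bound depends polynomially on the inverse curvature and on finitely many derivatives. Applying it on each level set of $\Omega$, we bound our integrals by
$$
C\rho^{-C}(1+|{\bf n}|)^{-3/2}\log N ,
$$
with constants summable over the series. The terms with a factor that is not direct thus total $O(\rho^{-C}N^{1/2}\log N)$. The difference between $\ell_i$ and the convolution has coefficients of total size $O(e^{-c[i]})$, so it contributes $O(\rho^{-C}\log N)$.

\step{Step 5. Direct waves.} What remains is the sum over $i,j$ of a function of $i-j$. By the same decay, we may replace it by $N$ times the sum over $i-j\in\mathbb Z$, with error $O(\rho^{-C}N^{1/2}\log N)$. Choose $\rho$ so that these errors are $o(N)$. By (\ref{direct}),
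$$
\frac{S_4}N=-\frac{T^3}{16(2\pi)^3}\sum_{\rm signs}\int\bigl(1-\zeta(\Xi/\rho)\bigr)\frac{A\,\om_0\prod_{r=1}^3(1+\eta f_r)}{\Pi^2\,(\eps+\ii\Omega)}\,\delta(K)\,d^4k+o(1).
$$
Reversing all $k_r$ and $\om_r$ changes the sign of $\Omega$ and leaves the other factors unchanged. So the kernel may be replaced by its real part $\pi P_\eps(\Omega)$. Only the six choices with two positive signs survive. For these, $|A|\les|\sd|$ and Lemma 5.1 show that $\int|A|P_\eps(\Omega)\,dw$ is bounded uniformly in $x,y,\eps$. For almost every $(x,y)$ we have $\sd\neq0$, and $\Xi\neq0$ at the corresponding point of $\Sigma$. Dominated convergence therefore replaces $(1-\zeta)P_\eps(\Omega)$ by $\delta(\Omega)$ on $\Sigma$.

Finally, symmetrize over the four phonons. On $\Omega=0$, the part of $\sum_r\om_r\prod_{r'\neq r}(1+\eta f_{r'})$ that is odd in $\eta$ equals $-\eta A-\eta^3B$. The even part drops out under $k\mapsto-k$. Hence
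$$
\lim_{N\to\infty}\frac{S_4}N=\frac{6\pi}{64(2\pi)^3}\,T^3\eta\,\cI(\eta),
$$
and (\ref{wick}) gives (\ref{maina}).\epf

\subsection{The chain without harmonic pinning}

We prove Theorem 2.2(b). Now $\kappa=0$, and the notation of Section 5 is no longer in force. Terms of size $N^2\log^CN$ are negligible.

\step{Step 1. The coefficient $J''$ in (\ref{cubic}).} By Lemma 4.1, the integrand for each entry of $\Phi_j^o$ in (\ref{spec}) is $O(\sa)$. By the Hausdorff--Young inequality, these entries satisfy $\|\cdot\|_{L^3(dt)}^3\les\log^2N$ and $\|\cdot\|_{L^2(dt)}^2\les N$. By (\ref{lor}), the entries of $U_j$ are $O(\log N)$ and have squared $L^2(dt)$ norm $O(N^3)$. The coefficient of $\theta^3$ in $S_4$ is therefore $O(N^2\log^3N)$. In the coefficient of $\theta^3$ in $S_2$, the sums over both $i$ and $j$ are exponentially localized at the ends, so it is $O(N^2)$. Thus $J''$ is negligible.

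\step{Step 2. Reduction of $J'$ to a spectral density.} In the coefficient of $T^2\theta$ in (\ref{wick}), write $U_j=-\dot\Phi_j^e$ and integrate by parts. At $t=0$ we have $q_i(\Phi_j^e)=\bG^{-1}_{ij}\leq\min([i],[j])$ and $\ell_i(\Phi^e_j)=\bZ_{ij}$, while $q_i(\Phi_j^o)$ and $\ell_i(\Phi_j^o)$ form boundary matrices. So the integrated terms are $O(1)$, except for $\theta^{-1}\sum_{ij}m_i\bG^{-1}_{jj}(\bG^{-1}_{ij})^2=O(N^2)$. This leaves
$$
J'=-\int_0^\infty\sum_j\Bigl(3\cF(\Phi_j^e,\Phi_j^e,\Phi_j^e,\dot\Phi_j^o)+9\bG^{-1}_{jj}Q^e(\Phi_j^e,\dot\Phi_j^o)\Bigr)dt+O(N^2),
$$
where $Q^e(x,x)=\sum_i\bG^{-1}_{ii}q_i\ell_i$.

Let $\langle\cdot\rangle$ refer to the harmonic process in equilibrium at temperature one. By (\ref{lyap}), $\dot\Phi_j^o(t)=-e^{t\bb}(\bZ e_j,\bY e_j)=\langle x(t)\ell_j^*(0)\rangle$, where $\ell^*=\bZ\bG q-\bY p$. With $F^*=\sum q_j^3\ell_j^*$, Wick's theorem gives
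\begin{equation}
J'=-\frac12\int_0^\infty\langle F(t)F^*(0)\rangle\,dt+O(N^2).\label{gk}
\end{equation}
Put $\bar q=\frac12(q_{i+n}+q_i)$ and $\nabla_nq=q_{i+n}-q_i$. Then
$$
q_i^3q_{i+n}-q_{i+n}^3q_i=\bar q\,(\nabla_nq)^3-\tfrac12(q_{i+n}^4-q_i^4),
$$
and the last term telescopes. So $F$ and $F^*$ differ from
$$
F_0=\sum_{n\geq1}h_n\sum_{i=1}^{N-n}\bar q\,(\nabla_nq)^3
$$
by polynomials $F_\partial=q^3\cdot({\bf M}q\pm\bY p)$, with ${\bf M}$ a boundary matrix. All these polynomials are odd under reflection, and so have mean zero.

Let $\varrho_{F_0}(\Omega)=\int e^{\ii\Omega t}\langle F_0(t)F_0(0)\rangle dt$, and similarly for $F_\partial$. Each spectral density is the sum of those of the Wick components of degrees two and four. The component of degree four of $F_0$ gives
\begin{equation}
\begin{gathered}
\varrho(\Omega)=\frac32\sum_{\sigma_0,\dots,\sigma_3}\int|V|^2\,\delta\Bigl(\Omega-\sum\om_r\Bigr)\frac{d^4\om}{(2\pi)^3},\\
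V=\sum_{n\geq1}h_n\sum_{i=1}^{N-n}\sum_r\frac{\psi^{(r)}_{i+n}+\psi^{(r)}_i}2\prod_{r'\neq r}\nabla_n\psi^{(r')},
\end{gathered}\label{rho}
\end{equation}
where $\psi^{(r)}=\psi^{\sigma_r}(\om_r)$. By Lemma 4.1(c), $|V|\les N\sum_r\sa(\om_r)\prod_{r'\neq r}\sg(\om_{r'})$.

For the component of degree two, note that $\langle\bar q\,\nabla_nq\rangle=O(n)$, that $\langle(\nabla_nq)^2\rangle=n(1-n/L)$ does not depend on $i$, and that $\sum_i\bar q\,\nabla_nq$ telescopes. Its kernel is therefore $O(N\sg(\om_0)\sg(\om_1))$. Both kernels of $F_\partial$ are $O(\prod\sg(\om_r))$. By (\ref{conv}), in $L^1\cap L^\infty$,
$$
\|\varrho_{F_0}\|\les N^3\log^2N,\qquad\|\varrho_{F_\partial}\|\les N .
$$
A cross spectral density is bounded by the geometric mean of the two densities. By (\ref{hilb}), the terms of (\ref{gk}) that contain $F_\partial$ are $O(N^2\log^2N)$.

The kernel of degree two of $F_0$ couples only opposite parities. At $\om_1=-\om_0$ it is thus $O(N\sg(\om_0))$, by Lemma 4.1(a), and it adds $O(N^2)$ to $\varrho_{F_0}(0)$. As an autocorrelation is even in $t$, we conclude that
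\begin{equation}
J'=-\tfrac14\varrho(0)+O(N^2\log^2N).\label{Jrho}
\end{equation}

Exceptional frequencies are negligible in $\varrho(0)$. If one occurs in the undifferenced factor of $V$, the contribution is $O(N^2\log^2N)$ by (\ref{conv}). If one occurs in a differenced factor, take that factor in $\ell^1$. Lemma 4.1(b) then gives the bound $C\log N\,\|\sa^2\|_1\|\sg^2*\sg^2\|_\infty\les N^2\log N$.

\step{Step 3. A lattice sum.} For $n=(n_0,\dots,n_3)$, let $\varrho_n$ be the contribution of $\prod I_{n_r}$ to $\varrho(0)$. Label the indices so that $|n_0|$ is the smallest. Put
$$
k_r=\frac{\pi n_r}L,\qquad\Omega_n=\sum2\sin\frac{k_r}2,\qquad s=\max|\sin k_r|,\qquad M=Ns,\qquad\Gamma=\frac{s^2}N .
$$
Let $m$ be the least distance from $\iota\cdot n$ to $2L\mathbb Z$ over $\iota\in\{\pm1\}^4$, and let $W=n_0^{-2}(1+m)^{-2}$. Expanding in plane waves gives $|V|^2\les N^4W\prod|\om_r\sA^{\sigma_r}|^2$. Since $P_\Gamma*P_{\Gamma'}=P_{\Gamma+\Gamma'}$, (\ref{lor}) yields
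\begin{equation}
\varrho_n\les WP_\Gamma(\Omega_n),\qquad\varrho_n=0\quad\hbox{unless}\quad|\Omega_n|\leq C/N .\label{cell}
\end{equation}
We count only those $n$ that satisfy the last condition. If $|\sA^{\sigma_r}|^2\leq\Lambda$ for some $r$, we may instead use $\om_r$ to remove the delta function. That part of $\varrho_n$ is
\begin{equation}
O(WN\Lambda k_r^2).\label{off}
\end{equation}
Because $V=0$ unless $\prod\sigma_r=-1$, Lemma 4.1(a) gives a selection rule: {\sl if $l=\sum n_r$ is even, then (\ref{off}) applies to all of $\varrho_n$ with $\Lambda=O(1)$.}

We group the terms by the dyadic size of $s$. When $s$ is below a small constant, each $k_r$ is near $0$ or $\pm\pi$, and the number of those near $\pm\pi$ is even. If it is four, there are $O(M^3)$ terms for each $m$, each of size $O(N^{-2}(1+m)^{-2}\Gamma^{-1})$. Their sum is $O(N^2s)$.

If it is two, write $n_2=L-j_2$ and $n_3=j_3-L$. For fixed $n_0,\iota,\iota\cdot n$ and $j_3$, the quantity $\Omega_n$ increases with $n_1$ in steps of order $1/N$. So there are $O(M)$ terms for each $(n_0,m)$. Those with $|n_0|+m\geq c/s$ contribute $O(sM/\Gamma)=O(N^2)$. For the others there are three cases.
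\begin{itemize}
\item If $n_0+n_1\neq0$, then $|\hat\om_{n_0}+\hat\om_{n_1}|\geq|n_0+n_1|/N$, while $|\hat\om_{n_2}+\hat\om_{n_3}|\les s|j_2-j_3|/N$ and $|j_2-j_3|\leq|n_0+n_1|+2c/s$. For small $c$ we get $|\Omega_n|\gtrsim1/N$, and the sum is $O(MNs^2)$.
\item If $n_0+n_1=0$ and $j_2=j_3$, the selection rule gives $O(MN)$.
\item If $n_0+n_1=0$ and $j_2\neq j_3$, let $j=\max(j_2,j_3)$. Then $|\Omega_n|\gtrsim j/N^2$, so $P_\Gamma(\Omega_n)\les N(1+n_0^2/j^2)$. There are $O(1)$ terms for each $(n_0,m,j)$, and the sum is $O(N^2)$.
\end{itemize}
All these terms together contribute $O(N^2\log N)$. In the remaining terms, $\max|k_r|\asymp s$.

\step{Step 4. Localization at $s\asymp N^{-1/3}$.} Fix the dyadic size of $s$, the index $n_0$, a minimizing $\iota$ and the value of $\iota\cdot n$. This leaves $O(M^2)$ terms. We claim that
\begin{equation}
\sum\Gamma P_\Gamma(\Omega_n)\les\begin{cases}M^{3/2}&\hbox{always},\\ M&\hbox{if }|n_0|+m\leq cM.\end{cases}\label{count}
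\end{equation}
Let $x_r=k_r/2$ if $\iota_r=1$, and $x_r=\pi-k_r/2$ otherwise. Then $\Omega_n=2\sum\sin x_r$. The sum $X=x_1+x_2+x_3$ is fixed, and lies within $C(|n_0|+m)/N$ of $\pi\mathbb Z$.

For fixed $x_3$ we have $\Omega_n={\rm const}+4\sin y\cos(x_1-y)$, with $y=(X-x_3)/2$. The number of $x_1$ for which this falls in a given interval of length $\Gamma$ is $O(1+M(1+N|\sin y|)^{-1/2})$. Summing over the $O(M)$ values of $x_3$ gives the first bound.

For the second, we show that $|\cos x_r-\cos x_{r'}|\geq c's^2$ for some $r,r'\in\{1,2,3\}$. Suppose not, and let $|k_1|$ be the largest. Then $x_r=\pm x_1+O(c's)$ modulo $2\pi$ for $r=2,3$. If both signs are positive, then $|\Omega_n|\gtrsim s\geq1/cN$, which (\ref{cell}) excludes for small $c$. Otherwise $X=\pm x_1+O(c's)$ is at distance $\gtrsim s$ from $\pi\mathbb Z$, which is also excluded. Now fix the third variable. The condition $|\cos x_r-\cos x_{r'}|\geq c's^2$ holds on $O(1)$ intervals, and on each of them $\Omega_n$ is monotone with steps $\gtrsim\Gamma$. This proves (\ref{count}).

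By (\ref{cell}) and (\ref{count}), for $R\geq1$ the terms of a given dyadic size with $|n_0|+m\geq R$ contribute
\begin{equation}
O\bigl(N^2s^{-1}(R^{-1}+M^{-1/2})\bigr).\label{dyad}
\end{equation}
In particular all terms with $s\geq RN^{-1/3}$ together contribute $O(N^{7/3}/R)$.

Let $s\leq RN^{-1/3}$. By (\ref{off}), the parts where some $|\sA^{\sigma_r}|^2\leq N^{1/3}$ contribute $O_R(N^2)$. They include all terms with $l$ even. The terms with $|\Omega_n|\geq1/N$ contribute $O_R(N^{5/3})$. For the rest, $l$ is odd, and
$$
\Omega_n=\frac{\pi l}L-\frac1{24}\sum k_r^3+O(s^5)
$$
forces $s\gtrsim N^{-1/3}$ and $l=O_R(1)$. By (\ref{dyad}) we may also assume $|n_0|\leq R$, at the cost of $O(N^{7/3}/R+N^2)$. Then $\Omega_n=\pi l/L-k_1k_2k_3/8+o(1/N)$, so each of $|k_1|,|k_2|,|k_3|$ is of order $N^{-1/3}$.

All terms are nonnegative and $R$ is arbitrary. It therefore suffices to find the asymptotics of $\sum_{n_1,n_2}\zeta(\xi)\varrho_n$ for fixed $n_0\neq0$ and fixed odd $l$. Here $\xi=L^{-2/3}(n_1,n_2)$, and $\zeta\geq0$ is smooth with compact support in $\{\xi_1\xi_2(\xi_1+\xi_2)\neq0\}$. We then let $\zeta$ increase to $1$, sum over $n_0$ and $l$, and multiply by $4$ for the position of the smallest index.

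\step{Step 5. The leading term.} We may assume $|\sA^{\sigma_r}|^2>N^{1/3}$ for all $r$. Then the wave numbers differ from the $k_r$ by $O(N^{-7/6})$, and (\ref{psi}) gives
$$
\om_r^2|\sA^{\sigma_r}|^2=(1+o(1))\,\frac{2\pi}L\,P_{2\gamma k_r^2/L}(\om_r-\hat\om_{n_r}).
$$
Also $\chi_i=\pm\sin k_ri+o(1)$, with increments $\pm k_r(\cos k_ri+o(1))$. Since $h(k)\sim2\gamma k^3$, we have $\sum_{n\geq1}n^3h_n=-6\gamma$. The terms of $V$ in which $\psi^{(0)}$ is differenced are smaller by a factor $O(N^{-2/3})$. Hence
$$
\frac{|V|}{\prod|\sA^{\sigma_r}|}\sim6\gamma\Bigl|k_1k_2k_3\sum_i\sin k_0i\prod_{r=1}^3\cos k_ri\Bigr|\sim\frac{3\gamma L^2\prod|k_r|}{\pi^2|l(2n_0-l)|}.
$$
In the last step only the term $\frac14\cos(\pi(l-n_0)i/L)$ of the product of cosines matters. Restoring the tails of the Lorentzians costs $O(N^2)$, as in (\ref{off}). Up to this error and a factor $1+o(1)$, we may thus replace $\varrho_n$ by
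\begin{equation}
\frac{27\gamma^2}{\pi^3l^2(2n_0-l)^2}\,P_{\Gamma'}(\Omega_n),\qquad\Gamma'=\frac{2\gamma}L\sum k_r^2 .\label{lead}
\end{equation}

The width $\Gamma'$ is comparable to the spacing of the $\Omega_n$ along a lattice line, so we need an equidistribution argument. As a function of $\xi$, $L\Omega_n$ converges with all its derivatives to
$$
\Theta(\xi)=\pi l+\tfrac{\pi^3}8\xi_1\xi_2(\xi_1+\xi_2),
$$
and $L^{5/3}\Gamma'$ converges to a positive continuous function. The curve $\Theta=0$ is smooth and has nonzero curvature. This follows from Euler's identity, because the cubic form is nonzero on the curve and its Hessian determinant is a nonzero multiple of $\xi_1^2+\xi_1\xi_2+\xi_2^2$.

Away from the curve the sum is $O(N^{5/3})$. By a partition of unity we may then suppose that $\zeta$ is supported near a point of the curve where, say, $\partial_1\Theta\neq0$. For fixed $n_2$, $\Omega_n$ vanishes at a real point $n_1=\varphi(n_2)$, with $|\varphi''|\asymp L^{-2/3}$. The terms with $|n_1-\varphi|\geq R$ have sum $O(L^{5/3}/R)$. Linearizing in the others gives, uniformly in $n_2$,
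$$
\sum_{n_1}\zeta P_{\Gamma'}(\Omega_n)=L^{5/3}\Bigl(\frac\zeta{|\partial_1\Theta|}\sum_{j\in\mathbb Z}P_w\bigl(j-\varphi(n_2)\bigr)+o(1)\Bigr).
$$
The prefactor is evaluated on the curve, and $w>0$ is a continuous function of $\xi_2$. The periodized Lorentzian has mean one and exponentially decaying Fourier coefficients. By van der Corput's second derivative test \cite[Theorem 2.2]{gk}, $\sum e^{2\pi\ii j\varphi(n_2)}=O_j(L^{1/3})$ for $j\neq0$, on any interval of length $O(L^{2/3})$. Therefore
$$
L^{-7/3}\sum_{n_1,n_2}\zeta P_{\Gamma'}(\Omega_n)\longrightarrow\int\zeta\,\delta(\Theta)\,d^2\xi .
$$

Substituting $\xi_2=y\xi_1$ and using $\int_{\mathbb R}|y(1+y)|^{-2/3}dy=3{\rm B}(\frac13,\frac13)$, we find
$$
\int\delta(\Theta)\,d^2\xi=4\pi^{-7/3}\,{\rm B}(\tfrac13,\tfrac13)\,|l|^{-1/3}.
$$
For odd $l$, $\sum_{n_0\neq0}(2n_0-l)^{-2}=\pi^2/4-l^{-2}$. With (\ref{lead}) we obtain
$$
\lim_{N\to\infty}\frac{\varrho(0)}{N^{7/3}}=\frac{432\gamma^2\,{\rm B}(\frac13,\frac13)}{\pi^{16/3}}\sum_{l\in2\mathbb Z+1}|l|^{-7/3}\Bigl(\frac{\pi^2}4-\frac1{l^2}\Bigr).
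$$
Together with (\ref{cubic}), (\ref{Jrho}) and Step 1, this proves (\ref{mainb}).\epf

\end{document}
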